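\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PSO}{PSO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\HSpin}{HSpin}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
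\newtheorem{prob}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Commuting varieties in arbitrary characteristic]{Commuting varieties of reductive Lie algebras in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group over an algebraically closed field of characteristic $p>0$, with Lie algebra $\g$. By theorems of Richardson and Levy, the variety of commuting pairs in $\g$ is irreducible in characteristic zero and under the standard hypotheses on $p$. For other primes its components have been described only for a few groups.

We determine the irreducible components and their dimensions for every $G$ and every $p$. They are indexed by certain root subsystems of type $A_{p-1}+\cdots+A_{p-1}$. For simple $G$ we list them, and find that the variety is irreducible precisely when $p$ is not a torsion prime for $G$ and $(G,p)$ is not $(\SL_3,3)$, $(\SL_4,2)$, or $(G_2,3)$.
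\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected reductive group over an algebraically closed field $K$ of characteristic $p>0$, and let $\g = \Lie(G)$. The \emph{commuting variety} of $\g$ is
$$\cC(\g)=\{(x,y)\in\g\times\g : [x,y]=0\}.$$
The subject of this paper is the following problem.

\begin{prob}\label{prob:main}
What are the irreducible components of $\cC(\g)$, and what are their dimensions?
\end{prob}

Motzkin and Taussky \cite{MT} showed that $\cC(\mathfrak{gl}_n)$ is irreducible, of dimension $n^2+n$. Richardson \cite{Ri} proved irreducibility for all reductive Lie algebras in characteristic zero. Levy \cite{Le} extended this to the case where $p$ is good, the derived group is simply connected, and $\g$ has a non-degenerate invariant symmetric form. In these cases $\dim\cC(\g)=\dim G+\rank G$.

Outside Levy's hypotheses the answer changes. Roman \cite{Ro1} proved that $\cC(\mathfrak{pgl}_n)$ has two components when $p\mid n$, and he also discusses the other forms of type $A$. In \cite{Ro2} he showed that for $p=2$ the variety $\cC(\mathfrak{sp}_{2n})$ is irreducible of dimension $\dim\mathfrak{sp}_{2n}+2n$. Goyal \cite{Go} studied the commuting scheme in type $G_2$, including the bad primes. As far as we know, Problem \ref{prob:main} has remained open for the orthogonal, spin, and half-spin groups and for $\PSp_{2n}$ in characteristic two, and for $F_4$, $E_6$, $E_7$, and $E_8$ in every bad characteristic.

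We solve Problem \ref{prob:main} for all $G$ and $p$. To state the result, let $T$ be a maximal torus of dimension $r$, with character group $X$, cocharacter group $Y$, root system $\Phi$, and Weyl group $W$. A subsystem $\Psi\subseteq\Phi$ is \emph{saturated} if $\Psi=\Phi\cap(\Z\Psi+pX)$. Equivalently, $\Psi$ is equal to
$$\Phi_s:=\{\alpha\in\Phi: \mathrm{d}\alpha(s)=0\}$$
for some $s\in\ft=\Lie(T)$. For any subsystem $\Psi$ we put
\begin{align*}
a(\Psi)&=\dim\Ker(\Z\Psi\otimes\F_p\to X\otimes\F_p),\\
b(\Psi)&=\dim\Ker(\Z\Psi^\vee\otimes\F_p\to Y\otimes\F_p),\\
d(\Psi)&=r-\rank\Psi+2a(\Psi)+b(\Psi).
\end{align*}

\begin{defn}
A subsystem $\Psi$ is \emph{admissible} if it is saturated, it has type $kA_{p-1}$ for some $k\geq 0$, and $d(\Psi')\leq d(\Psi)$ for every union $\Psi'$ of irreducible components of $\Psi$ with $b(\Psi')=b(\Psi)$.
\end{defn}

Let $e_\Psi$ be the sum of the root vectors for a base of $\Psi$. We define $\cC_\Psi$ as the closure of the set of $(x,y)\in\cC(\g)$ such that $x$ is conjugate to $s+e_\Psi$ for some $s\in\ft$ with $\Phi_s=\Psi$. Our main result is the following.

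\begin{theorem}\label{thm:main}
The map $\Psi\mapsto\cC_\Psi$ induces a bijection from the $W$-conjugacy classes of admissible subsystems to the irreducible components of $\cC(\g)$. Moreover
$$\dim\cC_\Psi=\dim G+d(\Psi).$$
\end{theorem}

For simple groups the components can be listed. In types $B_n$ and $D_n$, we write $\Theta_{2j}$ for the subsystem $jD_2$ of type $2jA_1$. In type $B_n$ we write $\Theta_{2j+1}$ for $jD_2+B_1$.

\begin{cor}\label{cor:table}
Let $G$ be simple. The empty subsystem is admissible, with $d=r$, except when $G=\Sp_{2n}$ $(n\geq1)$ and $p=2$. Up to $W$-conjugacy, the non-empty admissible subsystems are those in Table \ref{table:main}.
\end{cor}

\begin{table}[!htbp]
\centering\small
\caption{The non-empty admissible subsystems of simple groups. In the first row $\epsilon=1$ if $p\mid n/m$, and $\epsilon=0$ otherwise. We take $n\geq 2$ for $\PSp_{2n}$, $n\geq3$ in type $B_n$, $n\geq4$ in type $D_n$, and $n\geq6$ for $\HSpin_{2n}$.}\label{table:main}
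\begin{tabular}{lllll}
\hline
$G$ & $p$ & $\Psi$ & $(a,b)$ & $d(\Psi)$\\ \hline
$\SL_n/\mu_m$ & $p\mid m$ & $\frac np A_{p-1}$ & $(\epsilon,1)$ & $n/p+2\epsilon$\\
$\SL_3$ & $3$ & $A_2$ & $(1,0)$ & $2$\\
$\SL_4$ & $2$ & $2A_1$ & $(1,0)$ & $3$\\
$\Sp_{2n}$ & $2$ & $nA_1$ (long) & $(n,0)$ & $2n$\\
$\PSp_{2n}$ & $2$ & $nA_1$ (long) & $(n-1,1)$ & $2n-1$\\
 & & $\frac n2\tilde A_1$, $n$ even & $(0,1)$ & $n/2+1$\\
$\SO_{2n+1}$ & $2$ & $\Theta_i$, $1\leq i\leq n$ & $(\lfloor i/2\rfloor,\lceil i/2\rceil)$ & $n+\lfloor i/2\rfloor$\\
$\Spin_{2n+1}$ & $2$ & $\Theta_i$, $2\leq i\leq n-3$ & $(\lfloor i/2\rfloor,\lceil i/2\rceil-1)$ & $n+\lfloor i/2\rfloor-1$\\
 & & $\Theta_n$ & $(\lfloor n/2\rfloor+1,\lceil n/2\rceil-1)$ & $n+\lfloor n/2\rfloor+1$\\
$\SO_{2n}$ & $2$ & $\Theta_{2j}$, $2\leq 2j\leq n$ & $(j,j)$ & $n+j$\\
$\Spin_{2n}$ & $2$ & $\Theta_{2j}$, $2\leq 2j<n$, $2j\neq n-2$ & $(j,j-1)$ & $n+j-1$\\
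 & & $\Theta_n$, $n$ even & $(n/2+1,n/2-1)$ & $3n/2+1$\\
$\PSO_{2n}$ & $2$ & $\Theta_{2j}$, $2\leq 2j<n$ & $(j-1,j)$ & $n+j-2$\\
 & & $\Theta_n$, $n$ even & $(n/2-1,n/2+1)$ & $3n/2-1$\\
 & & $\frac n2A_1$, $n$ even (two classes) & $(0,1)$ & $n/2+1$\\
$\HSpin_{2n}$ & $2$ & $\Theta_{2j}$, $4\leq 2j\leq n-4$ & $(j-1,j-1)$ & $n+j-3$\\
 & & $\Theta_n$ & $(n/2,n/2)$ & $3n/2$\\
 & & $\frac n2A_1$, $4\mid n$ (one class) & $(1,1)$ & $n/2+3$\\
$G_2$ & $2$ & $A_1+\tilde A_1$ & $(1,1)$ & $3$\\
 & $3$ & $A_2$ (long) & $(1,0)$ & $2$\\
$F_4$ & $2$ & $4A_1$ (long) & $(3,1)$ & $7$\\
 & $3$ & $A_2+\tilde A_2$ & $(1,1)$ & $3$\\
$E_6$ & $2$ & $4A_1$ & $(1,1)$ & $5$\\
$E_6^{sc}$ & $3$ & $3A_2$ & $(2,1)$ & $5$\\
$E_6^{ad}$ & $3$ & $2A_2$; $3A_2$ & $(0,1)$; $(1,2)$ & $3$; $4$\\
$E_7^{sc}$ & $2$ & $7A_1$ & $(4,3)$ & $11$\\
$E_7^{ad}$ & $2$ & $(3A_1)''$; $4A_1\subset D_4$; $7A_1$ & $(0,1)$; $(1,1)$; $(3,4)$ & $5$; $6$; $10$\\
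$E_7$ & $3$ & $3A_2$ & $(1,1)$ & $4$\\
$E_8$ & $2$ & $4A_1\subset D_4$; $8A_1$ & $(1,1)$; $(4,4)$ & $7$; $12$\\
 & $3$ & $3A_2$; $4A_2$ & $(1,1)$; $(2,2)$ & $5$; $6$\\
 & $5$ & $2A_4$ & $(1,1)$ & $3$\\ \hline
\end{tabular}
\end{table}

\begin{example}
Let $p=2$. Then $\cC(\mathfrak{so}_{2n+1})$ has $n+1$ components. In type $E_8$ there are three components, of dimensions $255$, $256$, and $260$.
\end{example}

Recall from \cite{St} that $p$ is a \emph{torsion prime} for $G$ if $b(\Psi)>0$ for some closed subsystem $\Psi$. Equivalently, $p$ divides the order of the fundamental group of the derived group, or $p$ is a torsion prime of a simple factor. The latter primes are $2$ for $B_n$ $(n\geq3)$, $D_n$ $(n\geq4)$, and $G_2$; $2,3$ for $F_4$, $E_6$, and $E_7$; and $2,3,5$ for $E_8$. Levy, McNinch, and Testerman \cite{LMT} showed that torsion primes govern the existence of nilpotent subalgebras lying in no Borel subalgebra. They also govern the validity of Richardson's theorem.

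\begin{cor}\label{cor:irred}
The following hold:
\begin{enumerate}[\normalfont (i)]
\item If $G$ is simple, then $\cC(\g)$ is irreducible if and only if $p$ is not a torsion prime for $G$ and $(G,p)\neq(\SL_3,3)$, $(\SL_4,2)$, $(G_2,3)$.
\item If $G$ is reductive and $p\geq5$, then $\cC(\g)$ is irreducible if and only if $p$ is not a torsion prime for $G$.
\end{enumerate}
\end{cor}

\begin{remark}
For $G_2$ with $p=2$ we find components of dimensions $16$ and $17$. These can also be seen from the isomorphism $\g\cong\mathfrak{psl}_4$ and the pairs of matrices with scalar commutator studied in \cite{Ro1}. So the commuting scheme of $\Lie(G)$ is not equidimensional here. We have not been able to reconcile this with the Cohen--Macaulay property for $p=2$ stated in the abstract of \cite{Go}.
\end{remark}

Our method starts from an idea of Korhonen \cite{Ko}. To find adjoint Jordan blocks in type $C$, he factors the differential of an isogeny into a quotient by a central line and the inclusion of a hyperplane. He then measures each step on the orthogonally indecomposable summands of the natural module, using an invariant linear form. We apply this factorization to pairs. The hyperplane gives one equation on each of $x$ and $y$, and the central line gives one equation on $[x,y]$. This is the source of the term $2a+b$, and it is also how we pass from orthogonal groups to spin groups.

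As in \cite{Ri} and \cite{Le}, the Jordan decomposition reduces the problem to components consisting of nilpotent pairs. Richardson deforms such pairs along a sheet. This argument fails when centralizers are not smooth, so we use other deformations for the classical groups. For the exceptional groups we use identities satisfied by the $p$-th powers of $x$ and $y$. This part relies on the published tables \cite{LS}, \cite{Ste}, and \cite{KST}, which involve machine computation.

The paper is organized as follows. After fixing notation in Section \ref{s:notation}, we state the main intermediate result, Proposition \ref{prop:key}, in Section \ref{s:nil}. Groups of type $kA_{p-1}$ are studied in Section \ref{s:kA}. Sections \ref{s:AC} -- \ref{s:exc} prove Proposition \ref{prop:key}, and the results above are deduced in Section \ref{s:final}.

\section{Notation and terminology}\label{s:notation}

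\subsection{Generalities} Varieties and centralizers $C_G(x)$ are always reduced. We write $\g^x$ for the centralizer of $x$ in $\g$, and
$$\delta(x)=\dim\g^x-\dim C_G(x).$$
Root vectors are denoted by $e_\alpha$, and $h_\alpha=[e_\alpha,e_{-\alpha}]$. In exceptional types, a root is written as its string of coefficients in the Bourbaki ordering. The center of $\g$ is $\z=\{s\in\ft:\Phi_s=\Phi\}$. Thus $\ad x$ is nilpotent if and only if the semisimple part of $x$ lies in $\z$.

\subsection{Conjugacy} Every semisimple element of $\g$ is conjugate into $\ft$, and two elements of $\ft$ are $G$-conjugate only if they are $W$-conjugate. For $s\in\ft$, the group $C_G(s)^\circ$ is reductive, with root system $\Phi_s$ and Lie algebra $\g^s$. See \cite{Bo} and \cite{St}.

There are finitely many nilpotent orbits in every characteristic \cite{He,HS,LS}, so each of them is stable under non-zero scalars. There exist nilpotent elements which are \emph{regular}, meaning that $\dim C_G(e)=r$ \cite{Ke}. We label nilpotent orbits as in \cite{LS}.

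\section{Nilpotent components}\label{s:nil}

In this section $G$ is simple and simply connected. For $c\in\z$, let
$$\cC_c=\{(x,y)\in\g\times\g:[x,y]=c\}.$$
We call an irreducible component $Z$ of $\cC_c$ \emph{nilpotent} if $\ad x$ is nilpotent for all $(x,y)\in Z$.

\begin{prop}\label{prop:key}
Suppose that $\cC_c$ has a nilpotent component $Z$. Then $G=\SL_p$, and $x$ is regular for general $(x,y)\in Z$.
\end{prop}

If $p$ is very good, then $\z=0$ and the proposition follows from Levy's theorem. It remains to treat type $A_{n-1}$ with $p\mid n$, types $B$, $C$, and $D$ with $p=2$, and the exceptional types in bad characteristic.

Let $Z$ be a nilpotent component. There is a nilpotent orbit $\cO=G\cdot e$ such that $x\in\z+\cO$ for general $(x,y)\in Z$. The set of all $(x,y)\in\cC_c$ with $x\in\z+\cO$ is irreducible, since the fiber over $e$ is a coset of $\g^e$. Hence $Z$ is the closure of this set. \emph{We keep the notation $Z$, $\cO$, $e$ until the end of Section \ref{s:exc}.}

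The next lemma uses the action of $\SL_2$ on pairs, a device of Levy and Premet \cite{Pr}. Part (ii) says that $e$ is self-large, in the sense of \cite{Pa}, modulo the center.

\begin{lemma}\label{lem:large}
The following hold:
\begin{enumerate}[\normalfont (i)]
\item $\dim Z=\dim\g+\dim\z+\delta(e)$.
\item $\g^e\subseteq\overline{\z+\cO}$.
\end{enumerate}
In particular, every $y\in\g^e$ is $\ad$-nilpotent and satisfies $\dim G\cdot y\leq\dim\cO$. If $e^{[p^i]}=0$, then $y^{[p^i]}\in\z$.
\end{lemma}

\begin{proof}
We have $\dim Z=\dim\z+\dim\cO+\dim\g^e$, which is (i). The connected group $\SL_2$ acts on $\cC_c$ by linear substitutions in $x$ and $y$, so it preserves $Z$. Thus $Z$ is stable under $(x,y)\mapsto(y,-x)$, and a coset of $\g^e$ lies in the closed cone $\overline{\z+\cO}$. Then so does $\g^e$.
\end{proof}

We will also use the following consequence of Krull's theorem.

\begin{lemma}\label{lem:cut}
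Let $A\subsetneq A'$ be irreducible closed subsets of an affine space, and let $F$ be a regular function on $A'$ which is not constant on $A$. Then every irreducible closed subset of $A\cap F^{-1}(0)$ is properly contained in a component of $A'\cap F^{-1}(0)$.
\end{lemma}

\begin{proof}
Such a subset has dimension less than $\dim A$, while the components have dimension at least $\dim A'-1\geq\dim A$.
\end{proof}

\section{Groups of type $kA_{p-1}$}\label{s:kA}

Let $L$ be a connected reductive group of rank $r$ whose root system $\Psi$ has components $\Psi_1,\ldots,\Psi_k$ of type $A_{p-1}$. Denote its Lie algebra by $\fl$ and the center of $\fl$ by $\z_L$. For $J\subseteq\{1,\ldots,k\}$, let $\Psi_J$ be the union of the $\Psi_i$ with $i\in J$. We abbreviate $a=a(\Psi)$ and $b=b(\Psi)$.

The simply connected cover of the derived group and the adjoint quotient give maps
$$\mathfrak{sl}_p^k\xrightarrow{\ \pi\ }\fl\xrightarrow{\ \rho\ }\mathfrak{pgl}_p^k.$$
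Both are bijective on root spaces. On the Lie algebras of the maximal tori they are the natural maps $\Z\Psi^\vee\otimes K\to Y\otimes K\to\Hom(\Z\Psi,K)$.

The kernel of $\mathfrak{sl}_p\to\mathfrak{pgl}_p$ is $KI$, and its image is the kernel of the trace, which is well defined on $\mathfrak{pgl}_p$. So there are subspaces $M,N\subseteq K^k$ with
$$\Ker\pi=\{(c_iI): (c_i)\in N\},\qquad \rho(\fl)=\{(P_i):(\tr P_i)\in M\}.$$
From the definitions of $a$ and $b$ we get:
\begin{itemize}
\item $\dim(N\cap K^J)=b(\Psi_J)$;
\item the projection of $M$ to $K^J$ has codimension $a(\Psi_J)$;
\item $\Ker\rho=\z_L$ has dimension $r-k(p-1)+a$.
\end{itemize}

For $P,Q\in\mathfrak{pgl}_p$, the commutator of lifts to $\mathfrak{gl}_p$ is a well-defined element $\{P,Q\}\in\mathfrak{sl}_p$. Checking on $\ft$ and the root vectors shows that $[x,y]=\pi\{\rho x,\rho y\}$. Hence $\cC(\fl)$ is the preimage under $\rho\times\rho$ of the set of tuples $(P_i,Q_i)$ with
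\begin{equation}\label{eq:sandwich}
(\tr P_i)\in M,\qquad(\tr Q_i)\in M,\qquad\{P_i,Q_i\}=c_iI\ \text{ for some }(c_i)\in N.
\end{equation}
Let $Z_\Psi$ be the irreducible set of $(x,y)\in\cC(\fl)$ with $x\in\z_L+L\cdot e_\Psi$.

\begin{lemma}\label{lem:kA}
The following hold:
\begin{enumerate}[\normalfont (i)]
\item $\dim\fl^{e_\Psi}=r+a+b$, and $\dim Z_\Psi=\dim L+d(\Psi)$.
\item The vector $(c_i)$ in \eqref{eq:sandwich} takes every value in $N$ on $Z_\Psi$.
\item If $b(\Psi_J)=b$ and $d(\Psi_J)>d(\Psi)$, then $\overline{Z_\Psi}$ is not a component of $\cC(\fl)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E$ be multiplication by $t$ on $K[t]/(t^p)$. The solutions of $[E,Q]=\gamma I$ in $\mathfrak{gl}_p$ are the elements of $-\gamma\,\mathrm{d}/\mathrm{d}t+K[E]$, and they all have trace zero. This gives (ii), and also
$$\dim\fl^{e_\Psi}=\dim\z_L+k(p-1)+b=r+a+b.$$
Since $\dim L\cdot e_\Psi=\dim L-r$, we obtain (i).

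For (iii), note that $N\subseteq K^J$. Consider the tuples $(P_i,Q_i)$ such that $\{P_i,Q_i\}=c_iI$ with $(c_i)\in N$, and $P_i$ is regular nilpotent for $i\in J$. They form an irreducible variety, since $\cC(\mathfrak{gl}_p)$ is irreducible. Its dimension is
$$|J|(p^2-1)+b+(k-|J|)(p^2+p-2).$$
The traces indexed by $J$ vanish on it, and $M\cap K^{J^c}$ has codimension $a-a(\Psi_J)$ in $K^{J^c}$. So the first two conditions of \eqref{eq:sandwich} amount to $2(a-a(\Psi_J))$ equations.

Now take the preimage in $\fl\times\fl$ of the resulting set. It lies in $\cC(\fl)$ and contains $Z_\Psi$. As $\dim L=r+k(p^2-p)$, each of its components has dimension at least
$$|J|(p^2-1)+b+(k-|J|)(p^2+p-2)-2(a-a(\Psi_J))+2\dim\z_L=\dim L+d(\Psi_J).$$
This exceeds $\dim Z_\Psi$.
\end{proof}

\section{Types $A$ and $C$}\label{s:AC}

\begin{lemma}\label{lem:A}
Proposition \ref{prop:key} holds for $G=\SL_n$ with $p\mid n$.
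\end{lemma}

\begin{proof}
Write $c=\gamma I$. The projections onto the Jordan blocks of $e$ commute with $e$. By Lemma \ref{lem:large}, every combination of them with trace zero is scalar. So $e$ has either one block, or two blocks of sizes prime to $p$.

Suppose that there are two blocks. Then $n\geq3$, as otherwise $e=0$, contrary to Lemma \ref{lem:large}. Taking the trace of a diagonal block of $[e,y]=\gamma I$ gives $\gamma=0$. The trace is non-zero on $\mathfrak{gl}_n^e$, so $\delta(e)=0$ and $\dim Z=n^2$. But $\cC(\g)$ is defined in $\cC(\mathfrak{gl}_n)$ by two equations, so $\dim Z\geq n^2+n-2>n^2$, a contradiction.

Thus $e$ is regular. For monic $f$ of degree $n/p$, let $x_f$ be multiplication by $t$ on $R=K[t]/(f(t^p))$. The solutions of $[x_f,y]=\gamma I$ in $\mathfrak{gl}(R)$ are the elements of $-\gamma\,\mathrm{d}/\mathrm{d}t+R$. All of these have trace zero, as does $x_f$, because every eigenvalue of $x_f$ has multiplicity divisible by $p$.

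Varying $f$, conjugating, and translating $x_f$ by $\z$, we get an irreducible subset of $\cC_c$ whose closure contains $Z$. If $n>p$, then $f$ can have two distinct roots, and this closure is larger than $Z$. Hence $n=p$.
\end{proof}

Now let $p=2$ and $G=\Sp(V)$, with $\dim V=2n\geq4$. For $f$ monic of degree $n$, give $R=K[t]/(f(t^2))$ the form $(v,w)=\lambda(vw)$, where $\lambda$ is the coefficient of $t^{2n-1}$. This form is non-degenerate and alternating. The multiplication operators lie in $\mathfrak{sp}(R)$, and so does $\mathrm{d}/\mathrm{d}t$, since $\lambda$ vanishes on derivatives.

\begin{lemma}\label{lem:Cindec}
Let $e'\in\mathfrak{sp}(V)$ be nilpotent, and suppose that $V$ is orthogonally indecomposable for $e'$. Then either $e'$ is regular, or $e'$ has two Jordan blocks of size $n$ and commutes with a regular nilpotent element.
\end{lemma}

\begin{proof}
Suppose that $e'$ is not regular. By Hesselink's classification (see \cite{He} or \cite[Section 6]{Ko}), it has two blocks of size $n$. Its orbit is determined by the least $\chi$ such that $(e'^{\chi+1}v,e'^{\chi}v)=0$ for all $v$, and $0\leq\chi<n/2$.

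On $K[t]/(t^{2n})$, the operator $u=t^2+t^{2n-4\chi+1}$ has two blocks of size $n$. Moreover
$$(u^{m+1}v,u^mv)=\lambda\bigl(t^{2n-4\chi+1}(u^mv)^2\bigr)$$
vanishes identically if and only if $m\geq\chi$. So $e'$ is conjugate to $u$, which commutes with the regular element $t$.
\end{proof}

\begin{lemma}\label{lem:C}
If $p=2$ and $G=\Sp(V)$ with $n\geq2$, then $\cC_c$ has no nilpotent component.
\end{lemma}

\begin{proof}
Orthogonal projections lie in $\mathfrak{sp}(V)$. So Lemma \ref{lem:large} shows that $V$ is orthogonally indecomposable for $e$, and then, with Lemma \ref{lem:Cindec}, that $e$ is regular. The pairs $(x_f,y)$ from the proof of Lemma \ref{lem:A} lie in $\mathfrak{sp}(R)$. Transport them by all isometries $R\to V$. Since $\deg f\geq2$, we reach the same contradiction as before.
\end{proof}

\section{Types $B$ and $D$}\label{s:BD}

In this section $p=2$, and $G$ is $\Spin_{2n+1}$ with $n\geq3$ or $\Spin_{2n}$ with $n\geq4$.

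\subsection{The isogeny} Let $V$ be a symplectic space of dimension $2n$, and put
$$\mathfrak{so}(V)=\{P\in\mathfrak{gl}(V):(Pv,v)=0\text{ for all }v\in V\}\cong\wedge^2(V).$$
Contraction with the form gives an $\Sp(V)$-invariant linear map $\varphi:\mathfrak{so}(V)\to K$. If $V=U\oplus U'$ with $U$ and $U'$ totally isotropic, then $\varphi(P)$ is the trace of the block $U\to U$ of $P$.

In type $D$, let $\h=\Lie(\SO_{2n})=\mathfrak{so}(V)$ and $\widehat G=\Sp(V)$.

In type $B$, let $\h=\Lie(\SO_{2n+1})$. Then $\h=\mathfrak{so}(V)\ltimes V$, with
$$[(P,u),(Q,w)]=([P,Q],Pw+Qu).$$
We let $\widehat G=\Sp(V)\ltimes V$, where $v\in V$ acts by $(P,u)\mapsto(P,u+Pv)$, and we put $\varphi(P,u)=\varphi(P)$. In type $D$ we use the same notation with $u=0$.

In both cases $\widehat G$ acts on $\h$ by automorphisms preserving $\varphi$, and $G$ acts through $\widehat G$. The differential $\pi:\g\to\h$ of the isogeny has image $\Ker\varphi$. Its kernel is spanned by the image $z_0\in\ft$ of the cocharacter $2\varepsilon_1$. Both facts are read off from the maximal tori. We have $\pi(c)=\gamma I$, where $\gamma=0$ in type $B$.

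\subsection{Standard summands} Let $\mathcal{A}_m$ be the affine space of monic polynomials of degree $m$ which involve only monomials $t^j$ with $j\equiv m \bmod 2$. For $f\in\mathcal{A}_m$, the ring $R=K[t]/(f)$ is graded by the parity of the degree, say $R=R_{\bar0}\oplus R_{\bar1}$. Let $\lambda$ be the coefficient of $t^{m-1}$. We define $U_f=R^2$, with the form
$$((v_1,v_2),(w_1,w_2))=\lambda(v_1w_2+v_2w_1).$$
Let $P_f\in\mathfrak{so}(U_f)$ be multiplication by $t$, and let $u_f=(1,0)$.

\begin{lemma}\label{lem:split}
Let $U$ be a symplectic space, let $P\in\mathfrak{so}(U)$ be nilpotent, and let $u\in U\setminus PU$. Then for some $f=t^m$ the pair $(U,P)$ has an orthogonal summand $(U_f,P_f)$ with $u_f\equiv u \bmod PU$.
\end{lemma}

\begin{proof}
Choose $u_1\in u+PU$ with $P^mu_1=0$ and $m$ minimal. Then $P^{m-1}u_1\notin P^mU=(\Ker P^m)^\perp$. So there is $u_2\in\Ker P^m$ with $(P^{m-1}u_1,u_2)\neq0$. After multiplying $u_2$ by a polynomial in $P$, we have $(P^iu_1,u_2)=\delta_{i,m-1}$. Since $(P^iv,v)=0$ for all $i$ and $v$, the vectors $u_1$ and $u_2$ generate the required summand.
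\end{proof}

\begin{lemma}\label{lem:fam}
We have $\varphi(P_f)=0$ for all $f\in\mathcal{A}_m$. Moreover:
\begin{enumerate}[\normalfont (i)]
\item Suppose that $\gamma=0$ or $m$ is even. The $Q\in\mathfrak{so}(U_f)$ with $[P_f,Q]=\gamma I$ form an affine bundle over $\mathcal{A}_m$. If $m$ is even, then $\varphi(Q)=0$ on this bundle.
\item The $(Q,w)\in\mathfrak{so}(U_f)\ltimes U_f$ which commute with $(P_f,u_f)$ form a vector bundle over $\mathcal{A}_m$, on which $\varphi(Q)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set of squares in $R$ is $R_{\bar0}$, and its annihilator under $\lambda$ is $R_{\bar m}$. So the centralizer of $P_f$ in $\mathfrak{so}(U_f)$ consists of the matrices
$$Q=\begin{pmatrix}q_1&q_2\\q_3&q_1\end{pmatrix},\qquad q_1\in R,\quad q_2,q_3\in R_{\bar m}.$$
Its dimension is independent of $f$. Here $\varphi(Q)=\tr_R(q_1)$. Since $f$ is a square or $t$ times a square, this is $0$ for even $m$ and $q_1(0)$ for odd $m$. In particular $\varphi(P_f)=0$.

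For even $m$, the operator $\mathrm{d}/\mathrm{d}t$ on $R^2$ lies in $\mathfrak{so}(U_f)$ and in $\Ker\varphi$, and its commutator with $P_f$ is $I$. This proves (i).

For (ii), we need the kernel of the map $(Q,w)\mapsto Qu_f+P_fw=(q_1,q_3)+tw$. Its image is $R\oplus R$ for even $m$, and $R\oplus tR$ for odd $m$. So its rank is constant. For odd $m$ we have $q_1\in tR$ on the kernel, and thus $\varphi(Q)=0$.
\end{proof}

\subsection{Deformation} Write $x_0=\pi(e)=(P,u)$, and let $\mathcal{F}=\{y\in\h:[x_0,y]=\gamma I\}$. This is a non-empty affine space.

We note that $P\neq0$. Otherwise $e=0$, or $e$ is conjugate to the short root vector $e_{\varepsilon_1}$ in type $B$. In either case $e$ commutes with a non-central element of $\ft$, namely $h_{\varepsilon_2+\varepsilon_3}$, contrary to Lemma \ref{lem:large}.

\begin{lemma}\label{lem:generic}
There are integers $m_0\geq0$ and $m_1,\ldots,m_\ell\geq1$, with $m_0=0$ in type $D$, such that the following holds for all $y$ in a dense subset of $\mathcal{F}$. The pair $(x_0,y)$ is $\widehat G$-conjugate to the orthogonal sum of a pair from Lemma \ref{lem:fam} {\normalfont (ii)} with $f=t^{m_0}$, and pairs from Lemma \ref{lem:fam} {\normalfont (i)} with $f=t^{m_1},\ldots,t^{m_\ell}$.
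\end{lemma}

\begin{proof}
Let $y=(Q,w)\in\mathcal{F}$. The operator $Q$ is self-adjoint, and $Q^2$ commutes with $P$. So the generalized eigenspaces of $Q$ are orthogonal and $P$-stable. In type $D$, call them $V_1,\ldots,V_\ell$ and put $V_0=0$. In type $B$, let $V_0$ be the one for the eigenvalue zero, and let $V_1,\ldots,V_\ell$ be the others.

In type $B$ we have $Pw=Qu$, and $Q$ is invertible on $V_0^\perp$. After applying an element of $V\subset\widehat G$, we may therefore assume that $u,w\in V_0$.

Take $y$ in the dense open subset of $\mathcal{F}$ where $\ell$ is maximal. Suppose that some $V_i$ with $i\geq1$ has a proper non-zero $P$-stable orthogonal summand, with projection $\Pi$. Then $(\Pi,0)$ commutes with $x_0$. For general $\tau\in K$, the operator $Q+\tau\Pi$ has at least two eigenvalues on $V_i$, so $\ell$ increases. This is impossible, and Lemma \ref{lem:split} gives $V_i\cong U_{t^{m_i}}$. If $\gamma\neq0$, then $m_i$ is even, by the trace argument of Lemma \ref{lem:A}.

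Similarly, suppose that $V_0$ has a non-zero $P$-stable orthogonal summand whose projection $\Pi$ satisfies $\Pi u=Pv$ for some $v\in V_0$. Then $(\Pi,v)$ commutes with $x_0$, and adding a general multiple of it to $y$ increases $\ell$. So there is no such summand. By Lemma \ref{lem:split}, either $V_0=0$, or $V_0\cong U_f$ for $f=t^{m_0}$ with $u\equiv u_f \bmod PV_0$. A further element of $V_0\subset\widehat G$ makes $u=u_f$.

Finally, there are finitely many possible tuples $(m_i)$, so one of them occurs on a dense subset.
\end{proof}

\begin{lemma}\label{lem:BD}
For $G$ as in this section, $\cC_c$ has no nilpotent component.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the closure of the irreducible set
$$\{(x,y)\in\h\times\h: x\in\pi(\z)+\widehat G\cdot x_0,\ [x,y]=\gamma I\}.$$
Now form the orthogonal sums of Lemma \ref{lem:generic}, but with arbitrary $f_i\in\mathcal{A}_{m_i}$. Transport them to $V$ by all isometries, apply $\widehat G$, and translate $x$ by $\pi(\z)$. Let $\Sigma^*$ be the closure of the resulting set. By Lemma \ref{lem:fam} it is irreducible, and $\varphi(x)=0$ on it. By Lemma \ref{lem:generic} it contains $\Sigma$.

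Since $P\neq0$, some $m_i$ is at least $2$, and the corresponding $f_i$ can have a non-zero root. In type $D$ we can even arrange two distinct eigenvalues, because either $\ell\geq2$ or $m_1=n\geq4$. So $\Sigma^*$ contains pairs with $\ad x$ not nilpotent, and $\Sigma\subsetneq\Sigma^*$.

\emph{Step 1: the hyperplane.} Let $\Sigma_1\subseteq\Sigma$ be defined like $\Sigma$, with the extra condition $\varphi(y)=0$. It is irreducible. We claim that $\Sigma_1$ is properly contained in an irreducible closed set $\Sigma_1^*\subseteq\Sigma^*$ on which $\varphi(y)=0$.

If $m_1,\ldots,m_\ell$ are all even, then Lemma \ref{lem:fam} allows us to take $\Sigma_1^*=\Sigma^*$. If some $m_i$ with $i\geq1$ is odd, then adding the projection onto $V_i$ to $y$ changes $\varphi(y)$. So $\varphi(y)$ is not constant on $\Sigma$, and the claim follows from Lemma \ref{lem:cut}.

\emph{Step 2: the central line.} Let $A\subsetneq A'$ be the preimages of $\Sigma_1\subsetneq\Sigma_1^*$ in $\g\times\g$. They are irreducible, and $Z\subseteq A$. On $A'$ we have
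$$[x,y]=c+\kappa(x,y)z_0$$
for a regular function $\kappa$, and $A'\cap\kappa^{-1}(0)\subseteq\cC_c$. By Lemma \ref{lem:cut}, it suffices to show that $\kappa$ is not constant on $A$.

Let $\Delta'$ be the standard base of the subsystem $B_{m_0}+D_{m_1}+\cdots+D_{m_\ell}$, and let $e'=\sum_{\alpha\in\Delta'}e_\alpha$. On the summand of $V$ belonging to each factor, $\pi(e')$ has two Jordan blocks of equal size. On the first summand, its vector part lies outside the image of its operator part. So $\pi(e')$ is $\widehat G$-conjugate to $x_0$ by Lemma \ref{lem:split}, and $A$ contains a pair $(e',y)$.

We have $[e',e_{-\alpha}]=h_\alpha$ for $\alpha\in\Delta'$. Since some $m_i\geq2$, the coroots of $\Delta'$ span a lattice containing some $2\varepsilon_j$, whose image in $\ft$ is $z_0$. Thus $[e',y']=z_0$ for some $y'\in\g$. Then $(e',y+y')$ also lies in $A$, and $\kappa(e',y+y')=\kappa(e',y)+1$.
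\end{proof}

\section{Exceptional types}\label{s:exc}

In this section $G$ is simply connected of exceptional type and $p$ is bad. We have $\z=0$, except for $(E_6,3)$ and $(E_7,2)$, where $\dim\z=1$.

\subsection{Two inequalities} Let $B$ be the reduction modulo $p$ of the invariant form on the Chevalley lattice, normalized by $B(e_\alpha,e_{-\alpha})=1$ for long roots $\alpha$. Its radical $\mathfrak r$ equals $\z$, except for $(G_2,3)$ and $(F_4,2)$. In those cases it is the ideal generated by the short root vectors.

\begin{lemma}\label{lem:syz}
For every $y\in\g^e$, the elements $e^{[p^i]}$ and $y^{[p^i]}$ $(i\geq0)$ span a subspace of $\g/\mathfrak r$ of dimension at most $\dim\z+\delta(e)$.
\end{lemma}

\begin{proof}
Choose maps $F_1,\ldots,F_m:\g\times\g\to\g$, each of the form $(x,y)\mapsto x^{[p^i]}$ or $(x,y)\mapsto y^{[p^i]}$, whose values at $(e,y)$ are independent modulo $\mathfrak r$. Independence is an open condition, and it is unchanged when $y$ is scaled. So it also holds at a general point of the fiber of $Z$ over $e$, this fiber being a coset of $\g^e$. Such a point lies on no other component of $\cC_c$.

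By the invariance of $B$, and because $c\in\mathfrak r$, we have
$$B([x,y]-c,F_j(x,y))=0$$
identically on $\g\times\g$. Near our point, $[x,y]-c$ is therefore a section of a vector bundle of rank $\dim\g-m$. Hence $\dim Z\geq\dim\g+m$, and we conclude by Lemma \ref{lem:large} (i).
\end{proof}

Suppose that $\mathfrak r=\z$ and $e^{[p^{\nu-1}]}\neq0$, where $\dim\z+\nu<r$. The first $\nu$ powers $e^{[p^i]}$ are independent modulo $\z$. As $\dim\g^e\geq r$, some $y\in\g^e$ is independent of them. So Lemma \ref{lem:syz} gives
\begin{equation}\label{eq:syz}
\dim\z+\delta(e)\geq\nu+1.
\end{equation}

For the second inequality, define $\Psi$ and $m(G,p)$ as follows.
\begin{equation}\label{eq:m}
\begin{array}{c|ccccccc}
(G,p)&(G_2,2)&(G_2,3)&(F_4,2)&(E_6,3)&(E_7,2)&(E_8,2)&(E_8,3)\\ \hline
\Psi&A_1+\tilde A_1&A_2&4A_1&3A_2&7A_1&8A_1&4A_2\\
m(G,p)&4&3&8&9&14&16&12
\end{array}
\end{equation}
Here $A_2$ and $4A_1$ consist of long roots. Each $\Psi$ is closed, of type $kA_{p-1}$, and of rank $r$. So $pX\subseteq\Z\Psi$, and $\Psi$ is saturated. The groups $X/\Z\Psi$ and $Y/\Z\Psi^\vee$ are elementary abelian, and the product of their orders is $p^k$. Thus $r+a(\Psi)+b(\Psi)=kp=m(G,p)$.

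In each case $\z$ lies in the span of the $h_\alpha$ with $\alpha\in\Psi$. Indeed, $\z$ is spanned by a combination of the simple coroots of $2A_2$ in $E_6$, and of $(3A_1)''$ in $E_7$.

\begin{lemma}\label{lem:min}
For $(G,p)$ in \eqref{eq:m}, we have $\dim\g^e\neq m(G,p)$.
\end{lemma}

\begin{proof}
Choose $s\in\ft$ with $\Phi_s=\Psi$, and let $\mathfrak n$ be the span of the positive root vectors. We may assume that $e\in\mathfrak n$. Consider the vector space $S=\z+Ks+\mathfrak n$.

A general $x\in S$ is regular, because $\mathfrak n$ contains regular elements. So it is conjugate to $s'+e_\Psi$ with $\Phi_{s'}=\Psi$. Then $\dim\g^x=m(G,p)$ by Lemma \ref{lem:kA} (i). Also $c\in[x,\g]$, since $[s'+e_\Psi,e_{-\alpha}]=h_\alpha$ for every simple root $\alpha$ of $\Psi$.

Let $S^\circ$ be the open subset of $S$ where $\dim\g^x=m(G,p)$. The rank of $\ad x$ is constant on $S^\circ$. Hence $c\in[x,\g]$ holds throughout $S^\circ$, and the pairs $(x,y)\in\cC_c$ with $x\in S^\circ$ form an affine bundle. If $e\in S^\circ$, then the $G$-conjugates of these pairs form an irreducible set whose closure properly contains $Z$. This is impossible.
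\end{proof}

\subsection{Data on nilpotent orbits} The dimensions of the centralizers $C_G(e')$ are given in \cite[Chapter 22]{LS}. The Jordan blocks of $\ad e'$, and hence $\dim\g^{e'}$ and the order of $e'$, are given in the appendix of \cite{Ste}. We need the following facts from these tables.

\begin{lemma}[{\cite{LS,Ste}}]\label{lem:data}
Let $e'\in\g$ be nilpotent.
\begin{enumerate}[\normalfont (i)]
\item For $(G,p)$ in \eqref{eq:m}, we have $\dim\g^{e'}=m(G,p)$ if $e'$ is regular. For $p=2$ the same holds for the orbits $G_2(a_1)$, $E_7(a_i)$ with $i\leq3$, and $E_8(a_i)$ with $i\leq4$.
\item Let $(G,p)$ be $(F_4,3)$, $(E_7,3)$, $(E_8,3)$, or $(E_8,5)$, and let $e'$ be distinguished. Then $e'^{[p]}\neq0$. Moreover $\delta(e')\leq2$, unless $(G,p)=(E_8,3)$ and $e'$ is regular.
\item For $(E_6,3)$, the orbits $E_6(a_1)$, $E_6(a_3)$, $D_5$, $D_5(a_1)$, and $A_4+A_1$ have $\delta\leq1$ and $e'^{[3]}\neq0$.
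\item For $p=2$, the following orbits have $\delta\leq2$ and $e'^{[4]}\neq0$: the distinguished orbits of $E_6$; the orbits $E_6$, $E_6(a_1)$, $E_6(a_3)$, $A_6$, and $A_4+A_2$ of $E_7$; and the orbits $(D_7)_2$ and $(D_7(a_1))_2$ of $E_8$.
\item For $p=2$, we have $\delta\leq2$ for $F_4(a_2)$ and $(C_3)_2$ in $F_4$, and $\delta\leq3$ for $(A_6)_2$ in $E_7$. The orbit $E_8(a_5)$ has $\delta\leq4$ and $e'^{[8]}\neq0$.
\end{enumerate}
\end{lemma}

We also use the following result, and the orbit representatives given with it.

\begin{theorem}[{\cite[Theorem 1.1]{KST}}]\label{thm:KST}
Let $p=2$ and let $G$ have type $F_4$, $E_7$, or $E_8$. A nilpotent element of $\g$ either lies in the Lie algebra of a proper subsystem subgroup, or belongs to one of the following orbits:
\begin{itemize}
\item $F_4$, $F_4(a_2)$, $(C_3)_2$, $(\tilde A_2A_1)_2$ in type $F_4$;
\item $E_7$, $E_7(a_i)$ with $i\leq3$, $(A_6)_2$ in type $E_7$;
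\item $E_8$, $E_8(a_i)$ with $i\leq5$, $(D_7)_2$, $(D_7(a_1))_2$, $(D_5A_2)_2$ in type $E_8$.
\end{itemize}
\end{theorem}

\subsection{Elimination of the orbits}

\begin{lemma}\label{lem:dist}
The element $e$ is distinguished.
\end{lemma}

\begin{proof}
Let $S$ be a maximal torus of $C_G(e)$, and suppose that $S\neq1$. By Lemma \ref{lem:large} we have $\Lie(S)\subseteq\z$. So $(G,p)$ is $(E_6,3)$ or $(E_7,2)$, and $e$ is distinguished in a maximal Levi subgroup.

The fundamental coweight defining this Levi subgroup does not lie in $Y$, since otherwise $\Lie(S)\not\subseteq\z$. This leaves $D_5$ and $A_4+A_1$ in $E_6$, and $E_6$, $A_6$, and $A_4+A_2$ in $E_7$. Their distinguished orbits contradict \eqref{eq:syz}, by Lemma \ref{lem:data} (iii) and (iv).
\end{proof}

\begin{lemma}\label{lem:easy}
There is no nilpotent component if $p$ is odd, or if $G$ has type $G_2$ or $E_6$.
\end{lemma}

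\begin{proof}
Apart from $(G_2,3)$, every distinguished orbit is covered by Lemma \ref{lem:data} (i) -- (iv). It then contradicts Lemma \ref{lem:min} or \eqref{eq:syz}.

For $(G_2,3)$, the regular orbit is excluded by Lemma \ref{lem:min}. The orbit $G_2(a_1)$ contains the regular nilpotent elements of the long root subalgebra $\mathfrak{sl}_3$, and these commute with the center of $\mathfrak{sl}_3$. The remaining orbit $(\tilde A_1)_3$ contains $e_{21}+e_{32}$, which commutes with the regular element $e_{10}+e_{01}$. Both contradict Lemma \ref{lem:large}.
\end{proof}

From now on $p=2$. Let $W_i$ denote a nilpotent Jordan block of size $i$. We use the decompositions of tensor products, exterior squares, and symmetric squares recalled in \cite[Section 4]{Ko}. In particular, $W_i\otimes W_j$ has $\min(i,j)$ blocks.

If $e$ is the reduction of an integral nilpotent element in characteristic zero, then $\dim C_G(e)$ is at least the dimension of the centralizer of that element. This gives an upper bound for $\delta(e)$.

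\begin{lemma}\label{lem:E8}
There is no nilpotent component in type $E_8$.
\end{lemma}

\begin{proof}
Suppose first that $e$ lies in $\Lie(H)$ for a maximal subsystem subgroup $H$. The subgroups $D_8$ and $A_1E_7$ centralize a non-zero element of $\ft$, so they are excluded by Lemma \ref{lem:large}. Thus $H$ has type $A_8$, $2A_4$, or $A_2E_6$, and $e$ is distinguished in $H$.

The complement of $\Lie(H)$ in $\g$ is, respectively, $\wedge^3(K^9)$ and its dual; four modules of the form $K^5\otimes\wedge^2(K^5)$, up to duals of the factors; or $K^3\otimes V_{27}$ and its dual. The blocks on these modules are found as follows.
\begin{itemize}
\item The module $\wedge^3(W_9)$ has dimension $84$ and is a summand of
$$\wedge^2(W_9)\otimes W_9=W_{16}^8\oplus W_{15}^3\oplus W_8^{18}\oplus W_7.$$
Counting modulo $8$, it contains all four blocks of odd size. So it has at most $8$ blocks.
\item We have $\wedge^2(W_5)=W_7\oplus W_3$.
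\item By \cite{Ste}, the orbits $E_6$, $E_6(a_1)$, and $E_6(a_3)$ have blocks $(13^2,1)$, $(13,9,5)$, and $(8^2,5^2,1)$ on $V_{27}$. They have $8$, $8$, and $12$ blocks on $\Lie(E_6)$.
\end{itemize}
For the five possible elements $e$, we get $\dim\g^e\leq24$, $40$, $24$, $28$, $40$. In characteristic zero the centralizers have dimensions $24$, $40$, $22$, $28$, $40$. So $\delta(e)\leq2$. Since $e^{[4]}\neq0$, this contradicts \eqref{eq:syz}.

Thus $e$ is in the list of Theorem \ref{thm:KST}. Lemma \ref{lem:min}, \eqref{eq:syz}, and Lemma \ref{lem:data} exclude every orbit there except $(D_5A_2)_2$. This orbit is represented by the sum of the $e_\beta$ for the roots
\begin{gather*}
00000111,\quad00000011,\quad11111000,\quad10111100,\\
01121000,\quad01111100,\quad01011110,\quad00111110.
\end{gather*}
These form a basis of $X$. Let $h\in\ft$ take the value $1$ on the first of them and $0$ on the others, and put
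$$y=h+e_{\alpha_1}+e_{\alpha_3}+e_{\alpha_4}+e_{\alpha_6}+e_{\alpha_7}.$$
In $[y,e]$, each of the roots $00000111$, $11121000$, $11111100$, $10111110$, $01111110$, and $01121100$ occurs twice, and no other root occurs. So $y\in\g^e$. But $y$ is not nilpotent, contrary to Lemma \ref{lem:large}.
\end{proof}

\begin{remark}
The last computation shows that $(D_5A_2)_2$ does meet a proper subsystem subalgebra; compare \cite{Th}. We only use that the list in Theorem \ref{thm:KST} is complete.
\end{remark}

\begin{lemma}\label{lem:E7}
There is no nilpotent component in type $E_7$.
\end{lemma}

\begin{proof}
Suppose that $e\in\Lie(H)$ for a maximal subsystem subgroup $H$. By Lemma \ref{lem:dist}, the group $H$ has type $A_1D_6$, $A_7$, or $A_2A_5$, and $e$ is distinguished in $H$.
\begin{itemize}
\item The subgroup $A_1D_6$ centralizes a $2$-dimensional subspace of $\ft$, contrary to Lemma \ref{lem:large}.
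\item A regular element of $A_7$ acts on the $56$-dimensional module as $\wedge^2(W_8)^2=W_7^8$. By \cite{Ste} it lies in the orbit $A_6$, which is not distinguished.
\item For $A_2A_5$, the complement of $\Lie(H)$ is $K^3\otimes\wedge^2(K^6)$ and its dual, and $\wedge^2(W_6)=W_7^2\oplus W_1$. So $\dim\g^e=2+6+14=22$, against $21$ in characteristic zero. As $e^{[4]}\neq0$, this contradicts \eqref{eq:syz}.
\end{itemize}

By Theorem \ref{thm:KST} and Lemma \ref{lem:min}, the only orbit left is $(A_6)_2$. It is represented by the sum of the $e_\beta$ for the roots
$$0000110,\ 0000011,\ 1011000,\ 0111000,\ 0101100,\ 0011100,\ 1122100.$$
Adding $0112110$ or $1122211$ to any of these never gives a root. So $y=e_{0112110}+e_{1122211}$ lies in $\g^e$, and $y^{[2]}=e_{1234321}$.

Grade $\g$ by the sum of the coefficients of $\alpha_4$ and $\alpha_6$. The first six roots above have degree $1$ and form a base of type $A_6$, and the last has degree $2$. Hence the lowest terms of $e$, $e^{[2]}$, $y$, $e^{[4]}$, $y^{[2]}$ have degrees $1$, $2$, $3$, $4$, $6$. Lemma \ref{lem:syz} now gives $1+\delta(e)\geq5$, contrary to Lemma \ref{lem:data} (v).
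\end{proof}

\begin{lemma}\label{lem:F4}
There is no nilpotent component in type $F_4$.
\end{lemma}

\begin{proof}
The maximal subsystem subgroups have types $B_4$, $C_4$, and $A_2\tilde A_2$. The first centralizes a non-zero element of $\ft$, so it is excluded.

Suppose that $e\in\Lie(C_4)$, and lift $e$ to $\mathfrak{sp}_8$. By Lemma \ref{lem:large}, the natural module is orthogonally indecomposable. If the lift is not regular, then by Lemma \ref{lem:Cindec} we have $e^{[4]}=0$, while $e$ commutes with a nilpotent element $y$ with $y^{[4]}\neq0$. This contradicts Lemma \ref{lem:large}. So we may take
$$e=e_{0100}+e_{0010}+e_{0001}+e_{-1232}.$$
An element of the root subgroup for $-1242$ removes the last term and fixes the others. Hence $e$ is not distinguished, contrary to Lemma \ref{lem:dist}.

Suppose that $e$ is regular in $A_2\tilde A_2$. The complement of this subalgebra consists of two modules of dimension $18$. On each of them $e$ acts as $W_3\otimes S^2(W_3)$, and $S^2(W_3)=W_4\oplus W_1^2$. So $\dim\g^e=4+10=14$, against $12$ in characteristic zero. Let $y$ be a highest weight vector of one of the two modules. It is a long root vector in $\g^e$, and $e$, $e^{[2]}$, $y$ are independent modulo $\mathfrak r$. This contradicts Lemma \ref{lem:syz}.

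We turn to the list in Theorem \ref{thm:KST}. The regular orbit is excluded by Lemma \ref{lem:min}. The orbits $F_4(a_2)$ and $(C_3)_2$ are represented by
$$e_{0001}+e_{0011}+e_{1100}+e_{0120}\quad\text{and}\quad e_{0001}+e_{1110}+e_{0120}+e_{1222}.$$
Modulo $\mathfrak r$, their squares are $e_{1220}$ and $e_{1342}$. Taking $y=e_{2342}$ in Lemma \ref{lem:syz} gives $\delta(e)\geq3$, contrary to Lemma \ref{lem:data} (v).

Finally, $(\tilde A_2A_1)_2$ is represented by $e=e_{0111}+e_{1121}+e_{0122}+e_{1220}$. Here $e^{[2]}=e_{1232}+e_{1342}$, so $e^{[4]}=0$. Let
$$y=e_{0100}+e_{0010}+e_{0001}+e_{-1000}.$$
In $[y,e]$, the roots $1221$ and $0121$ each occur twice, and $1122$ occurs with structure constant $\pm2$. So $y\in\g^e$. The last term of $y$ commutes with the first three, whose sum is regular in $C_3$. Thus $y^{[4]}\neq0$, contrary to Lemma \ref{lem:large}.
\end{proof}

This completes the proof of Proposition \ref{prop:key}.

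\section{Proofs of main results}\label{s:final}

We return to an arbitrary connected reductive group $G$. Let $\Psi$ be saturated, and let $L\supseteq T$ be the corresponding connected centralizer, with Lie algebra $\fl$ and $\z_L$ as before. For a nilpotent $L$-orbit $\cO$, put
$$Z_{\Psi,\cO}=\{(x,y)\in\cC(\fl):x\in\z_L+\cO\}.$$
Let $Z^\circ_{\Psi,\cO}$ be the dense open subset where the semisimple part $s$ of $x$ satisfies $\Phi_s=\Psi$. The finitely many irreducible sets $G\cdot Z^\circ_{\Psi,\cO}$ cover $\cC(\g)$.

\begin{lemma}\label{lem:reduce}
We have $\dim G\cdot Z^\circ_{\Psi,\cO}=\dim Z_{\Psi,\cO}+\dim G-\dim L$. The closure of $G\cdot Z^\circ_{\Psi,\cO}$ is a component of $\cC(\g)$ if and only if the closure of $Z_{\Psi,\cO}$ is a component of $\cC(\fl)$.
\end{lemma}

\begin{proof}
For $(x,y)\in Z^\circ_{\Psi,\cO}$ we have $\g^x=\fl^x$ and $C_G(x)^\circ=C_L(x)^\circ$. Each $G$-orbit meets $\z_L$ in a finite set, so the first claim follows.

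Let $\fl^\circ$ be the open set of $x\in\fl$ such that $\ad x$ is invertible on $\g/\fl$. The conjugation map $G\times\fl^\circ\to\g$ is smooth of relative dimension $\dim L$, and $\g^x=\fl^x$ for $x\in\fl^\circ$. Take the base change along the first projection $\cC(\g)\to\g$. It shows that at each point of $Z^\circ_{\Psi,\cO}$, the local dimensions of $\cC(\g)$ and $\cC(\fl)$ differ by $\dim G-\dim L$.

An irreducible subset is dense in a component exactly when its dimension equals the local dimension at its general point. This gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\overline{Z_{\Psi,\cO}}$ is a component of $\cC(\fl)$, and choose $(x,y)\in Z_{\Psi,\cO}$ lying on no other component. As in Lemma \ref{lem:large}, the action of $\SL_2$ shows that $y$ is $\ad$-nilpotent in $\fl$.

Let $\pi:\bigoplus_i\g_i\to\fl$ come from the simply connected cover $\prod_iG_i$ of the derived group of $L$. Then
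$$x=s+\pi(\textstyle\sum_i x_i),\qquad y=s'+\pi(\sum_i y_i),$$
with $s,s'\in\z_L$ and $x_i,y_i\in\g_i$ nilpotent. Since $\Ker\pi$ is central, each $c_i=[x_i,y_i]$ is central in $\g_i$.

Fix $i$, and let $(x_i,y_i)$ vary in a component $Z_i$ of $\cC_{c_i}\subseteq\g_i\times\g_i$ passing through it. We obtain an irreducible subset of $\cC(\fl)$ through $(x,y)$, which must lie in $\overline{Z_{\Psi,\cO}}$. So $Z_i$ is a nilpotent component. By Proposition \ref{prop:key}, we have $G_i=\SL_p$, and the first entry of a general point of $Z_i$ is regular. Orbit dimensions cannot increase on passing to the closure, so the $i$th factor of $\cO$ is regular.

Together with Lemmas \ref{lem:reduce} and \ref{lem:kA} (i), this shows that every component of $\cC(\g)$ is of the form $\cC_\Psi$, with $\Psi$ saturated of type $kA_{p-1}$, and has dimension $\dim G+d(\Psi)$. By Lemma \ref{lem:kA} (iii), the subsystem $\Psi$ is admissible.

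Conversely, let $\Psi$ be admissible, and suppose that $\overline{Z_\Psi}$ is properly contained in a component $Z'$ of $\cC(\fl)$. Apply the previous paragraph to $L$. It shows that $Z'$ is attached to some $\Psi_J$ and has dimension $\dim L+d(\Psi_J)$. Hence $d(\Psi_J)>d(\Psi)$.

For $i\notin J$, the $i$th entries of a general point of $Z'$ are simultaneously diagonalizable. So the coordinate $c_i$ of \eqref{eq:sandwich} vanishes on $Z'$. Lemma \ref{lem:kA} (ii) gives $N\subseteq K^J$, that is, $b(\Psi_J)=b(\Psi)$. This contradicts admissibility. So $\cC_\Psi$ is a component, by Lemma \ref{lem:reduce}.

Finally, the semisimple part of $x$ at a general point of $\cC_\Psi$ determines $\Psi$ up to $W$-conjugacy.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:table}]
The empty subsystem is saturated unless some root lies in $pX$, and this happens only for $\Sp_{2n}$ with $p=2$. Let $\Psi\neq\emptyset$ be saturated of type $kA_{p-1}$. If $a=b=0$, then $\Psi$ is not admissible; this settles the very good primes. If $N$ lies in no coordinate hyperplane, then $\Psi$ is admissible. The latter condition holds for every entry of Table \ref{table:main} with $b>0$.

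\emph{Type $A_{n-1}$.} We have $a=b=0$ unless $kp=n$. In that case $\Psi$ is saturated. For $\SL_n/\mu_m$ we have $a=1$ exactly when $p\mid n/m$, and $b=1$ exactly when $p\mid m$. If $b=0$, then admissibility says that $n-n/p\leq2$. This leaves $\SL_2$ and $\SL_4$ for $p=2$, and $\SL_3$ for $p=3$.

\emph{Type $C_n$.} The long roots are congruent to each other modulo $2X$, and for $\Sp_{2n}$ they lie in $2X$. So either $\Psi$ consists of all long roots, or $G=\PSp_{2n}$ and $\Psi$ is spanned by short roots with disjoint supports. In the second case $a=0$, and $b=0$ unless $2k=n$.

\emph{Types $B_n$ and $D_n$.} The roots $\varepsilon_i\pm\varepsilon_j$ differ by $2\varepsilon_j$. This lies in $2X$ unless $G$ is $\PSO_{2n}$ or $\HSpin_{2n}$, and in all cases its class modulo $2X$ is independent of $j$. So $\Psi$ is some $\Theta_i$, or else $G$ is one of these two groups and $\Psi$ is spanned by roots with disjoint supports.

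For the spin and half-spin groups we have $\varepsilon_1+\cdots+\varepsilon_n\in2X$. For these groups $\Theta_i$ is therefore saturated exactly when $n-i\neq2$, and also $n-i\neq1$ in type $B$. For the other groups it is always saturated. The same congruences, applied to roots and to coroots, give the values of $a$ and $b$. Among the $\Theta_i$, the only case with $b=0$ and $a>0$ is $\Theta_2$ in a spin group, which is admissible.

For roots with disjoint supports we have $a=b=0$ unless $2k=n$, and then there are two classes. In $\PSO_{2n}$ both are saturated. In $\HSpin_{2n}$ only the class whose simple roots sum to an element of $2X$ is saturated. It has $(a,b)=(1,1)$ if $4\mid n$. Otherwise it has $(a,b)=(1,0)$ and is not admissible.

\emph{Types $G_2$ and $F_4$.} In $F_4$ with $p=2$, orthogonal long roots are congruent modulo $2X$, and two orthogonal short roots have a long root as their sum. So only the long $4A_1$ has $a+b>0$. In $G_2$ with $p=3$, the short $A_2$ is not saturated. In the other two cases, the maximal subsystem has $(a,b)=(1,1)$, and its components have $a=b=0$.

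\emph{Type $E$.} Every $\Psi$ is a union of components of a maximal subsystem of type $kA_{p-1}$. The latter is unique up to conjugacy and is saturated. Its spaces $M^\perp$ and $N$ are spanned by the following codes.
\begin{itemize}
\item For $4A_1\subset E_6$, $3A_2\subset E_7$, and $2A_4\subset E_8$, each is spanned by one vector of full support.
\item For $8A_1\subset E_8$ both are the extended Hamming code, and for $4A_2\subset E_8$ both are the tetracode.
\item For $7A_1\subset E_7^{sc}$ they are the Hamming code and its even subcode. For $3A_2\subset E_6^{sc}$ they are the sum-zero code and the repetition code. In the adjoint groups the two are interchanged.
\end{itemize}
The numbers $a(\Psi_J)$ and $b(\Psi_J)$ are the dimensions of the subcodes supported in $J$. For odd $p$ every $\Psi_J$ is saturated. For $p=2$, it is saturated exactly when no word of $M^\perp$ has just one non-zero coordinate outside $J$. This gives the entries of the table, together with $2A_2\subset E_6^{sc}$ and $(3A_1)''\subset E_7^{sc}$. These last two have $(a,b)=(1,0)$ and rank greater than $2$, so they are not admissible.
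\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:irred}]
Part (i) is read off from Corollary \ref{cor:table}. For (ii), the empty subsystem is admissible since $p$ is odd. A non-empty admissible $\Psi$ of type $kA_{p-1}$ has $b(\Psi)>0$, since otherwise $k(p-1)\leq2a(\Psi)\leq2k$. So if $\cC(\g)$ is reducible, then $p$ is a torsion prime.

Conversely, let $p\geq5$ be a torsion prime. If $p=5$ and $G$ has a factor of type $E_8$, then $2A_4$ is admissible. Otherwise the map from the Lie algebra of the simply connected cover to $\g$ has a non-zero element in its kernel. This element is a sum of non-zero scalar matrices in certain factors $\mathfrak{sl}_n$ with $p\mid n$. Take $\frac npA_{p-1}$ in each of these factors. The resulting subsystem is saturated, and its space $N$ contains a vector of full support. So it is admissible, and $\cC(\g)$ is reducible.
\end{proof}

\begin{thebibliography}{99}

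\bibitem{Bo} A. Borel, \emph{Linear algebraic groups}, 2nd ed., Graduate Texts in Mathematics 126, Springer, 1991.

\bibitem{Go} P. Goyal, \emph{The commuting scheme of $\mathfrak g_2$ and a degree formula for commuting schemes}, arXiv:2610.05018.

\bibitem{He} W. H. Hesselink, \emph{Nilpotency in classical groups over a field of characteristic $2$}, Math. Z. 166 (1979), 165--181.

\bibitem{HS} D. F. Holt and N. Spaltenstein, \emph{Nilpotent orbits of exceptional Lie algebras over algebraically closed fields of bad characteristic}, J. Austral. Math. Soc. Ser. A 38 (1985), 330--350.

\bibitem{Ke} S. V. Keny, \emph{Existence of regular nilpotent elements in the Lie algebra of a simple algebraic group in bad characteristics}, J. Algebra 108 (1987), 194--201.

\bibitem{Ko} M. Korhonen, \emph{Adjoint Jordan blocks for simple algebraic groups of type $C_\ell$ in characteristic two}, arXiv:2303.14902.

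\bibitem{KST} M. Korhonen, D. I. Stewart, and A. R. Thomas, \emph{Representatives for unipotent classes and nilpotent orbits}, Comm. Algebra 50 (2022); arXiv:2105.04347.

\bibitem{Le} P. Levy, \emph{Commuting varieties of Lie algebras over fields of prime characteristic}, J. Algebra 250 (2002), 473--484.

\bibitem{LMT} P. Levy, G. McNinch, and D. M. Testerman, \emph{Nilpotent subalgebras of semisimple Lie algebras}, C. R. Math. Acad. Sci. Paris 347 (2009), 477--482.

\bibitem{LS} M. W. Liebeck and G. M. Seitz, \emph{Unipotent and nilpotent classes in simple algebraic groups and Lie algebras}, Mathematical Surveys and Monographs 180, Amer. Math. Soc., 2012.

\bibitem{MT} T. S. Motzkin and O. Taussky, \emph{Pairs of matrices with property L. II}, Trans. Amer. Math. Soc. 80 (1955), 387--401.

\bibitem{Pa} D. I. Panyushev, \emph{Two results on centralisers of nilpotent elements}, J. Pure Appl. Algebra 212 (2008), 774--779.

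\bibitem{Pr} A. Premet, \emph{Nilpotent commuting varieties of reductive Lie algebras}, Invent. Math. 154 (2003), 653--683.

\bibitem{Ri} R. W. Richardson, \emph{Commuting varieties of semisimple Lie algebras and algebraic groups}, Compositio Math. 38 (1979), 311--327.

\bibitem{Ro1} V. Roman, \emph{The commuting variety of $\mathfrak{pgl}_n$}, arXiv:2402.11106.

\bibitem{Ro2} V. Roman, \emph{Commuting varieties in bad characteristic}, arXiv:2602.02935.

\bibitem{St} R. Steinberg, \emph{Torsion in reductive groups}, Adv. Math. 15 (1975), 63--92.

\bibitem{Ste} D. I. Stewart, \emph{On the minimal modules for exceptional Lie algebras: Jordan blocks and stabilisers}, LMS J. Comput. Math. 19 (2016), 235--258; corrected version at arXiv:1508.02918.

\bibitem{Th} A. R. Thomas, \emph{Nilpotent orbits in the Lie algebras of maximal subgroups of exceptional algebraic groups}, arXiv:2612.02156.

\end{thebibliography}

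\end{document}
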